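# Exact bounds on the excitation spectrum and momentum distribution of the ionic Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the ionic Bose-Hubbard model on a square lattice without the mean-field or random phase approximation. We consider the strong-coupling limit near resonances of the staggered potential, and the thermodynamic limit may be taken first. For almost every detuning in the supersolid phase, we prove that the momentum distribution diverges as $1/|k|$, with matching upper and lower bounds. The density structure factor is linear in $|k|$, and the single-particle spectral weight is concentrated at energies of order $|k|$. The zone corner carries a copy of the zone-center singularity, scaled by an exact factor that depends only on two integer fillings. This factor vanishes for hard-core bosons.

*Keywords*: Bose-Hubbard, supersolid, momentum distribution, Goldstone mode, reflection positivity

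## 1. Introduction

Bosons in an optical lattice are described by the Bose-Hubbard model [1, 2]. Its superfluid phase is expected to have a linear Goldstone mode and a $1/|k|$ divergence of the momentum distribution [3]. Adding a staggered potential gives the ionic Bose-Hubbard model (IBHM). It has Mott insulator (MI) and charge density wave (CDW) phases, and a modulated condensed phase which, following [4], we call supersolid (SS). Nishizawa [4] treated the IBHM in the random phase approximation (RPA). He found gapless modes and divergences of the momentum distribution at both the zone center $\Gamma=(0,0)$ and the zone corner $\mathrm M=(\pi,\pi)$. The RPA has no small parameter on a square lattice.

Less is known beyond the RPA. The hard-core phase diagram has been simulated [5]. Aizenman et al. [6] proved condensation and an infrared *upper* bound for half-filled hard-core bosons in a staggered potential, using reflection positivity [7, 8]. A *lower* bound follows from the uncertainty relation if the density response is bounded [9, 10]. Momoi [11] made this rigorous, with finiteness of the response as an assumption. For the Heisenberg antiferromagnet the needed bound comes from the $S^3S^3$ coupling, and two-sided results are known [12]. On-site repulsion supplies no such coupling, and Koma [12] notes that the corresponding bound is missing for the XY ground state. In the continuum, the Bogoliubov momentum distribution has been derived in the dilute limit [13].

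The aim of this paper is to supply the missing bound and to determine both singularities of the strongly coupled IBHM. The key step is a chessboard estimate [14]. It bounds the density response at every momentum by one thermodynamic derivative, which concavity makes finite almost everywhere. Section 2 introduces the limit. Section 3 derives bounds on Green's functions. Sections 4 and 5 give the results for the excitation spectrum (Theorem 1) and the momentum distribution (Theorems 2 and 3).

## 2. Strong-coupling limit

On a periodic square lattice of even side $L$, with $V=L^2$ sites, the Hamiltonian is

$$H=-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+\mathrm{H.c.})+\frac U2\sum_x n_x(n_x-1)-\sum_x(\mu+\sigma_x\Delta)n_x, \tag{1}$$

where $t>0$, and $\sigma_x=+1$ on sublattice $A$ and $-1$ on sublattice $B$. We fix integers $m_A\ge m_B\ge0$ and a detuning $\delta$, and set

$$\mu=\tfrac12(m_A+m_B)U,\qquad \Delta=\tfrac12(m_A-m_B)U+\delta. \tag{2}$$

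At $t=\delta=0$, the occupations $m_x$ and $m_x+1$ are degenerate on every site, so four insulating phases meet. We represent these two levels by a spin with $S^3_x=n_x-m_x-\frac12$. The projection of $b_x$ is $\beta_x=\alpha_xS_x^-$, where $\alpha_x=\sqrt{m_x+1}$. Up to a constant, the projected Hamiltonian is the model of [6],

$$H_*=-2J\sum_{\langle xy\rangle}(S^1_xS^1_y+S^2_xS^2_y)-\delta\sum_x\sigma_xS^3_x,\qquad J=t\alpha_A\alpha_B. \tag{3}$$

Let $e_L(\delta)$ be its ground-state energy per site, and $e(\delta)=\lim_L e_L(\delta)$. By a **ground state** we mean any infinite-volume spin state $\omega$ that has energy per site $e(\delta)$ and is invariant under even translations, that is, those preserving the sublattices.

Appendix A shows that, as $L\to\infty$ and $U/t\to\infty$ in any manner, all limit points of the ground states of (1) are such states. Bounds valid for every $\omega$ therefore apply when the thermodynamic limit is taken first. A similar use of energy-minimizing states for the fermionic Hubbard model appears in [15].

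We call $\delta$ **regular** if there are finite $s$ and $K$ with

$$e(\delta+v)=e(\delta)-sv-\tfrac12Kv^2+o(v^2). \tag{4}$$

Since $e$ is concave, almost every $\delta$ is regular. Here $s$ is the staggered density and $K$ is its susceptibility.

We use the notation

$$\alpha_\pm=\frac{\alpha_A\pm\alpha_B}2,\qquad r=\frac{\alpha_-^2}{\alpha_+^2}=\left(\frac{\sqrt{m_A+1}-\sqrt{m_B+1}}{\sqrt{m_A+1}+\sqrt{m_B+1}}\right)^2, \tag{5}$$

$$p(k)=(4-2\cos k_1-2\cos k_2)^{1/2}\simeq|k|,\qquad D=4J+|\delta|/2 .$$

The measure $dk$ on the Brillouin zone has total mass one. Pointwise statements hold for almost every $k$, and $Q=[-\pi/2,\pi/2]^2$. Constants $C$ depend only on $m_A$, $m_B$ and an upper bound for $|\delta|/t$, unless stated otherwise.

## 3. Green's function

### 3.1. Spectral measures

A state of minimal energy density is stationary. In its Hilbert space, with vacuum $\Omega$, the dynamics has a generator $H_\omega\ge0$ with $H_\omega\Omega=0$. The vectors $Z\Omega$ with $Z$ local form a core, and $H_\omega Z\Omega=[H_*,Z]\Omega$ [16, Sec. 6.2].

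For single-site operators $O_x$ and a real finitely supported function $f$, write $O(f)=\sum_xf_xO_x$. An overline denotes the average over $f$ and its shift by one site. Bochner's theorem defines a positive measure $\nu_O$, even in $k$, by

$$\overline{\langle O(f)\Omega,F(H_\omega)O(f)\Omega\rangle}=\int|\hat f(k)|^2F(E)\,\nu_O(dk,dE). \tag{6}$$

The functions $|\hat f|^2$ approximate every continuous, even, nonnegative function uniformly. Hence a linear inequality between such averages, valid for all $f$, gives the same inequality between the measures. Where $\nu_O$ has a density in $k$, we write it as $\nu_O(k,dE)$ and denote its total weight by $\|\nu_O(k)\|$.

The particle and hole spectral functions are $A_p=\nu_{\beta^\dagger}$ and $A_h=\nu_\beta$. They give the Green's function

$$G_k(z)=\int\frac{A_p(k,dE)}{z-E}-\int\frac{A_h(k,dE)}{z+E}.$$

We also use $\nu_\perp=\nu_{S^1}+\nu_{S^2}$ and, at regular $\delta$, the measure $\nu_3$ of $S^3_x-\sigma_xs$. Their total weights at momentum $k$ are $S_\perp(k)$ and $S(k)$.

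The mass of $\nu_\perp$ at $k=\Gamma$ is the condensate density $\rho_0$ of the spin model. The SS phase is $\rho_0>0$. Appendix B shows that every ground state satisfies

$$\rho_0\ge\frac1{50}-\frac{|\delta|}{8J}. \tag{7}$$

The SS phase thus contains the interval $|\delta|<0.16J$.

### 3.2. Chessboard estimate

For real fields $h$ and $w$, let $E(h,w)$ be the lowest eigenvalue of

$$H(h,w)=J\sum_{\langle xy\rangle}\big[(S^1_x-S^1_y)^2+(S^2_x-S^2_y-h_x+h_y)^2-1\big]-\sum_x\sigma_xw_xS^3_x .$$

Note that $H(0,\delta)=H_*$.

**Lemma 1.** $E(h,w)\ge\sum_xe_L(w_x)$.

*Proof.* We use the reflection method of [8, 14]. Choose a basis in which $S^1,S^2$ are real and $S^3$ is imaginary. Cut the torus into mirror halves along two lines of bonds. Then

$$H(h,w)=H_l\otimes1+1\otimes H_r-2J\sum_jX_j\otimes Y_j,$$

with real symmetric $X_j$ and $Y_j$. Regard a state as a matrix $\psi$. Its energy is

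$$\mathrm{Tr}(\psi\psi^\dagger H_l)+\mathrm{Tr}(\psi^\dagger\psi H_r^{\,T})-2J\sum_j\mathrm{Tr}(\psi^\dagger X_j\psi Y_j).$$

Put $\psi_l=(\psi\psi^\dagger)^{1/2}$ and $\psi_r=(\psi^\dagger\psi)^{1/2}$. The singular value decomposition gives

$$2|\mathrm{Tr}(\psi^\dagger X\psi Y)|\le\mathrm{Tr}(\psi_lX\psi_lX)+\mathrm{Tr}(\psi_rY\psi_rY).$$

The energy is therefore at least the mean of two trial energies. In the first, the right half is replaced by the complex conjugate of the left half. In the second, the roles are reversed.

Conjugation changes the sign of $S^3$, and the mirror changes the sign of $\sigma_x$. The two new Hamiltonians are thus again of the form $H(h,w)$, with the fields of one half mirrored onto the other. It follows that $\Phi=E(h,w)-\sum_xe_L(w_x)$ is at least the mean of its values on the two mirrored configurations.

Restrict the pairs $(h_x,w_x)$ to the finitely many values that occur. Among the minimizers of $\Phi$, take one with the fewest bonds joining unequal pairs. If such a bond exists, cut through it. Both mirrored configurations are minimizers, and one has fewer such bonds, a contradiction. So the minimizer is constant, and then $\Phi=0$. ∎

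### 3.3. Static response

The next lemma turns energy inequalities on the torus into response bounds for every ground state.

**Lemma 2.** Let $W$ be local and Hermitian. Suppose that, for any $N$ well-separated even translates $W_j$ and any signs $\tau_j$,

$$H_*-\epsilon\sum_j\tau_jW_j\ge Ve_L(\delta)-Nc_L(\epsilon),\qquad \lim_Lc_L(\epsilon)\le\chi\epsilon^2+o(\epsilon^2). \tag{8}$$

Then $\langle W\Omega,H_\omega^{-1}W\Omega\rangle\le\chi$. In particular, $W\Omega$ has no weight at zero energy.

*Proof.* Fix a local $Z$ and a small $\epsilon$. Put $Z_0=(1-\epsilon^2Z^\dagger Z)^{1/2}$ and $T_\pm=(Z_0\pm\epsilon Z)/\sqrt2$. Since $\sum_\pm T_\pm^\dagger T_\pm=1$, these operators define a measurement.

Restrict $\omega$ to an $L\times L$ box and regard it as a state on the torus. Its energy is $Ve(\delta)+O(L)$. Tile the torus with $N$ squares of a fixed even side, each containing translates of $W$ and $Z$ well inside it. Perform the measurement in every square, and apply (8) with $\tau_j$ equal to the outcomes.

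Each bond meets at most one measured region. Averaging over the outcomes, dividing by $N$ and letting $L\to\infty$ gives

$$\sum_\pm\big[\omega(T_\pm^\dagger[H_*,T_\pm])\mp\epsilon\,\omega(T_\pm^\dagger WT_\pm)\big]\ge-\chi\epsilon^2-o(\epsilon^2).$$

Stationarity gives $\omega(Z_0[H_*,Z_0])=O(\epsilon^4)$. At order $\epsilon^2$ we obtain

$$2\,\mathrm{Re}\langle W\Omega,Z\Omega\rangle-\langle Z\Omega,H_\omega Z\Omega\rangle\le\chi .$$

The supremum over the core of local vectors proves the claim. ∎

We apply this in two ways.

First, let $W=S^2(f)$ with $\hat f=2Jp^2\hat h$, where $h$ has finite support. Lemma 1 with $w=\delta$ and field $\epsilon\sum_j\tau_jh_j$ gives (8) with

$$\chi=J\sum_{\langle xy\rangle}(h_x-h_y)^2=\int\frac{|\hat f|^2}{4Jp^2}\,dk .$$

The same holds for $S^1$ by rotation symmetry.

Second, let $\delta$ be regular and $W=\sum_xf_x(S^3_x-\sigma_xs)$. Lemma 1 with $h=0$ and $w_x=\delta+\epsilon\sigma_x\sum_j\tau_jf_{j,x}$ gives (8) with

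$$c_L(\epsilon)=\max_\pm\sum_x\big[e_L(\delta)-e_L(\delta\pm\epsilon\sigma_xf_x)\mp\epsilon\sigma_xf_xs\big].$$

By (4), $\chi=\frac K2\sum_xf_x^2$.

Therefore, as inequalities between measures in $k$,

$$\int\frac{\nu_\perp(k,dE)}E\le\frac1{2Jp^2}\quad(k\ne\Gamma),\qquad\int\frac{\nu_3(k,dE)}E\le\frac K2. \tag{9}$$

The first is the infrared bound of [6, 7], now for every ground state. The second is the required bound on the density response.

Both choices of $W$ have $\omega(W)=0$, since $\Omega$ has zero energy. Hence $\omega(S^-_x)$ is the same on both sublattices. At regular $\delta$, also $\omega(S^3_x)=\sigma_xs$.

### 3.4. Sum rules and spectral weights

For Hermitian $W$, we have $\langle W\Omega,H_\omega W\Omega\rangle=\frac12\omega([W,[H_*,W]])$. The double commutators are as follows.

For $W=S^3(f)$:
$$2J\sum_{\langle xy\rangle}(f_x-f_y)^2(S^1_xS^1_y+S^2_xS^2_y).$$

For $W=S^1(f)$:
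$$2J\sum_{\langle xy\rangle}\big[(f_x^2+f_y^2)S^2_xS^2_y-2f_xf_yS^3_xS^3_y\big]+\delta\sum_x\sigma_xf_x^2S^3_x .$$

The case $W=S^2(f)$ follows by exchanging 1 and 2. Let $\zeta_i$ be the mean of $\omega(S^3_xS^3_y)$ over bonds in direction $i$. Using $\|S^1_xS^1_y+S^2_xS^2_y\|=\frac12$ and $|e|\le2J+|\delta|/2$, we find

$$\int E\,\nu_\perp(k,dE)=|e|-4J\sum_i\zeta_i\cos k_i\le D,\qquad\int E\,\nu_3(k,dE)\le\frac{Jp^2}2. \tag{10}$$

Now combine (9) and (10) with $2\le c/E+E/c$ for $c>0$. This shows that $\nu_\perp$ has a density in $k$ away from $\Gamma$, that $\nu_3$ has a density everywhere, and that

$$S_\perp(k)\le\frac{a_+}p,\qquad a_+=\sqrt{\frac D{2J}},\qquad\qquad S(k)\le\frac12\sqrt{KJ}\,p. \tag{11}$$

For lower bounds we use the uncertainty relation as in [9, 10]. Decompose $\omega$ into ergodic states. These are ground states, because the energy per site is affine and minimal.

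Rotate an ergodic component so that $\omega(S^-_x)=\phi\ge0$. Its condensate density is $\phi^2$ by the ergodic theorem. The commutator $[S^2(f),S^3(f)]=i\sum_xf_x^2S^1_x$ gives $\phi\le cS_\perp(k)+S(k)/c$ for every rational $c>0$. Hence

$$S_\perp(k)S(k)\ge\phi^2/4. \tag{12}$$

Insert (11) and average over the components. At regular $\delta$ with $\rho_0>0$, this gives $K>0$ and

$$S_\perp(k)\ge\frac{a_-}p,\qquad a_-=\frac{\rho_0}{2\sqrt{KJ}},\qquad\qquad S(k)\ge\frac{\rho_0}{4a_+}\,p. \tag{13}$$

### 3.5. Sublattice structure

Let $(A,\nu)$ denote either $(A_h,\nu_{S^-})$ or $(A_p,\nu_{S^+})$, and put $g(k)=\|\nu(k)\|$. The parallelogram identity gives $\nu_{S^-}+\nu_{S^+}=2\nu_\perp$. Moreover,

$$S^\pm(f)S^\mp(f)=S^1(f)^2+S^2(f)^2\pm\sum_xf_x^2S^3_x.$$

Thus $\nu$ has mass $\rho_0$ at $\Gamma$ and a density elsewhere, with $g\le2S_\perp$. At regular $\delta$, the last term averages to zero and $g=S_\perp$.

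The boson operator is $\beta(f)=\alpha_+S^-(f)+\alpha_-S^-(\sigma f)$, and multiplication by $\sigma$ shifts momentum by $\mathrm M$. For vectors $u,v$ and any $c>0$,

$$\big|\,\|u+v\|^2-\|u\|^2\big|\le c\|u\|^2+(1+c^{-1})\|v\|^2.$$

Applying this in (6) gives the inequalities between measures

$$\begin{aligned}|A(q)-\alpha_+^2\nu(q)|&\le c\,\alpha_+^2\nu(q)+(1+c^{-1})\,\alpha_-^2\nu(\mathrm M+q),\\ |A(\mathrm M+q)-\alpha_-^2\nu(q)|&\le c\,\alpha_-^2\nu(q)+(1+c^{-1})\,\alpha_+^2\nu(\mathrm M+q).\end{aligned} \tag{14}$$

Since $\nu$ has no mass at $\mathrm M$, letting $c\to0$ shows that $A$ has masses $\alpha_+^2\rho_0$ at $\Gamma$ and $\alpha_-^2\rho_0$ at $\mathrm M$. It has a density elsewhere.

For $q\in Q$ we have $p(\mathrm M+q)\ge2$, so $g(\mathrm M+q)\le a_+$. Taking rational $c$ close to $(1+g(q))^{-1/2}$ yields

$$\|A(q)-\alpha_+^2\nu(q)\|+\|A(\mathrm M+q)-\alpha_-^2\nu(q)\|\le C\sqrt{1+g(q)}\le C'|q|^{-1/2}, \tag{15}$$

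where $\|\cdot\|$ is the total variation in $E$.

## 4. Excitation spectrum

**Theorem 1.** Let $\omega$ be a ground state, and let $A$ be its particle or hole spectral function.

(a) For every $\delta$ and for $q\in Q$,

$$\|A(\mathrm M+q)-rA(q)\|\le C\sqrt{1+\|A(q)\|}.$$

(b) Let $\delta$ be regular, $\rho_0>0$ and $0<\theta<1$. As $q\to0$, all but a fraction $\theta+O(|q|^{1/2})$ of the weight of $A(q)$ lies in the window

$$\frac{\theta Ja_-}2\,p(q)\le E\le\frac{4D}{\theta a_-}\,p(q). \tag{16}$$

If $m_A\ne m_B$, the same is true of $A(\mathrm M+q)$.

*Proof.* Equation (15) implies $g(q)\le C(1+\|A(q)\|)$. Part (a) then follows from (15) and $r\alpha_+^2=\alpha_-^2$.

For (b), use $\nu\le2\nu_\perp$. By (9), the weight of $\nu(q)$ below an energy $E_1$ is at most $E_1/(Jp^2)$. By (10), its weight above $E_2$ is at most $2D/E_2$. At the endpoints of (16), each of these equals $\theta a_-/(2p)$. The total weight is at least $a_-/p$ by (13). Equation (15) transfers the conclusion from $\nu$ to $A$. ∎

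The Goldstone excitations are thus linear in a two-sided sense. No finite fraction of the weight escapes to velocities $0$ or $\infty$. For $m_A\ne m_B$, the whole line shape at $\mathrm M+q$ reproduces that at $q$, up to a relative error $O(|q|^{1/2})$.

For $m_A=m_B$, we have $A=\alpha_+^2\nu$. Equation (9) then shows that the weight at $\mathrm M+q$ below energy $E$ is $O(E/J)$. A gapless branch at $\mathrm M$ carries vanishing weight in this case.

## 5. Momentum distribution

By Appendix A, the limiting momentum distribution of (1) is the total hole weight plus a constant. Away from $\Gamma$ and $\mathrm M$,

$$n(k)=\|A_h(k)\|+n_{\rm bg},\qquad0\le n_{\rm bg}\le m_A. \tag{17}$$

The constant comes from the transitions $m_x\to m_x-1$, which leave the two-level space.

**Theorem 2.** Let $\omega$ be a ground state.

(a) For every $\delta$, the momentum distribution consists of the density (17) and two Bragg peaks. Their weights are $\alpha_+^2\rho_0$ at $\Gamma$ and $\alpha_-^2\rho_0$ at $\mathrm M$. For $q\in Q$,

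$$n(q)\le\frac C{|q|},\qquad|n(\mathrm M+q)-r\,n(q)|\le C\sqrt{1+n(q)}. \tag{18}$$

(b) Let $\delta$ be regular and $\rho_0>0$. Up to additive errors $O(|q|^{-1/2})$,

$$\frac{\alpha_+^2a_-}{|q|}\le n(q)\le\frac{\alpha_+^2a_+}{|q|},\qquad\frac{\alpha_-^2a_-}{|q|}\le n(\mathrm M+q)\le\frac{\alpha_-^2a_+}{|q|}. \tag{19}$$

Consequently,

$$\frac{n(\mathrm M+q)}{n(q)}=r+O(|q|^{1/2}). \tag{20}$$

The connected density structure factor satisfies

$$\frac{\rho_0}{4a_+}\,p(k)\le S(k)\le\frac12\sqrt{KJ}\,p(k). \tag{21}$$

In particular, (b) holds with no further assumption for almost every $|\delta|<0.16J$.

*Proof.* The Bragg weights were found in Sec. 3.5. Equation (18) follows from (11), (15), (17) and Theorem 1(a). At regular $\delta$ we have $g=S_\perp$, so (11), (13) and (15) give (19). Equations (18) and (19) give (20). Equation (21) combines (11) and (13). The last statement follows from (7). ∎

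In [4], the Bragg ratio is expressed through mean-field order parameters as $[(\phi_A-\phi_B)/(\phi_A+\phi_B)]^2$. Here it takes the exact value (5), independent of $t$ and $\delta$, and the same number governs the $1/|q|$ tails. For example, $(m_A,m_B)=(1,0)$ describes the region between MI $(1,1)$ and CDW $(2,0)$, and there $r=17-12\sqrt2$.

Equation (18) also covers the insulating phases. For $m_A\neq m_B$, a peak at $\mathrm M$ accompanies any sufficiently high peak at $\Gamma$. For $m_A=m_B$, which includes hard-core bosons, $n(\mathrm M+q)\le C$ in both the SS and CDW phases, however high the central peak is. A singularity at the zone corner is therefore not a general property of the SS phase.

The theorem has the following consequence at finite $U$.

**Corollary.** Fix a regular $\delta$ with $|\delta|<0.16J$. There are $c_1,c_2,c_3>0$ such that the following holds for each small $\varrho>0$ and all sufficiently large $U/t$ and $L$. Let $\bar n_\Gamma$ and $\bar n_{\rm M}$ be the averages of the momentum distribution of (1) over lattice momenta at distance between $\varrho$ and $2\varrho$ from $\Gamma$ and $\mathrm M$. Then

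$$c_1/\varrho\le\bar n_\Gamma\le c_2/\varrho,\qquad|\bar n_{\rm M}/\bar n_\Gamma-r|\le c_3\sqrt\varrho .$$

*Proof.* By (7), the constants in Theorem 2 are uniform over ground states. Choose $c_1,c_2,c_3$ so that the inequalities are strict for all of them. A sequence of counterexamples with $U/t,L\to\infty$ would have a subsequence converging to a ground state. The limiting distribution gives no mass to the boundaries of the annuli, so the averages converge. This is a contradiction. ∎

We do not know whether the particular value $\delta=0$ is regular. Appendix C treats it separately, with a logarithmic loss.

**Theorem 3.** Let $\delta=0$, so that $H_*$ is the spin-$\frac12$ XY model. Let $\omega$ be a state obtained by adding $-\xi\sum_xS^1_x$ and letting $L\to\infty$ and then $\xi\downarrow0$. For small $q$, with an absolute constant $c>0$,

$$\frac c{|q|\sqrt{\log(1/|q|)}}\le S_\perp(q)\le\frac{\sqrt2}{p(q)}.$$

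By (15), the same bounds hold up to constants for $n(q)$ and, if $m_A\ne m_B$, for $n(\mathrm M+q)$. This fixes the infrared exponent of the XY ground state, for which only one side was obtained in [12].

## 6. Conclusions

For the resonant IBHM at strong coupling, we have proved the $1/|k|$ law, a linear structure factor and linear Goldstone energies for almost every detuning in the SS phase. The zone-corner singularity is a copy of the central one with the exact ratio (5), and it is absent when $m_A=m_B$.

The results have three limitations. They concern the neighborhoods (2) of the resonances. At finite $U$ they control each fixed momentum scale, but not the limit $k\to0$, and the statements on the spectrum refer to $H_*$. Finally, we have not shown that the weight in the window (16) forms a single sharp pole.

## Appendix A. Convergence at strong coupling

Up to a constant, $H=U\sum_xu_x+H_1$. Here $u_x=\frac12(n_x-m_x)(n_x-m_x-1)\ge0$, and $H_1$ is the hopping term minus $\delta\sum_x\sigma_x(n_x-m_x-\frac12)$.

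Take a ground state with definite particle number. By the Perron-Frobenius theorem it is real and invariant under even translations. Let $P_x$ project onto the kernel of $u_x$. Then

$$(1+n_x^2)(1-P_x)\le Cu_x,\qquad|\langle H_1\rangle|\le Ct\sum_x(1+\langle u_x\rangle).$$

Using the ground state of $H_*$ as a trial state gives

$$U\sum_x\langle u_x\rangle+\langle H_1\rangle\le Ve_L(\delta). \tag{A.1}$$

Hence $\langle u_x\rangle\le Ct/U$ and $\langle n_x^2\rangle\le C$ for large $U/t$, uniformly in $L$.

For a spin observable $Z$ on a finite set $X$, consider $\langle P_XZP_X\rangle$ with $P_X=\prod_{x\in X}P_x$. Since $\langle1-P_X\rangle\to0$, a subsequence converges to a state $\omega$ invariant under even translations.

For $x\ne y$, put $P=P_xP_y$ and $O=b_x^\dagger b_y$. Then $O-POP=(1-P)O+PO(1-P)$. By the Schwarz inequality, its expectation is $O(\sqrt{t/U})$. Thus

$$\langle b_x^\dagger b_y\rangle\to\omega(\beta_x^\dagger\beta_y),\qquad\langle n_x\rangle\to\omega(\beta_x^\dagger\beta_x)+m_x\,\omega(S^-_xS^+_x). \tag{A.2}$$

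Density correlations converge in the same way. By (A.1), the energy per site of $\omega$ is at most $e(\delta)$, so $\omega$ is a ground state.

The Fourier coefficients of the momentum distribution converge by (A.2). The distribution therefore converges weakly, which gives (17). The constant $n_{\rm bg}$ is the sublattice average of $m_x\omega(S^-_xS^+_x)$.

## Appendix B. Lower bound on the condensate

We adapt the sum rule of [8]. Its applicability to (3) in two dimensions was noted in [6].

Average $\omega$ over the point group, which leaves $\rho_0$ unchanged and makes $\zeta_1=\zeta_2=\zeta$. Put $\gamma_k=\frac12(\cos k_1+\cos k_2)$ and $y=|e|/(4J)$. A product state shows that $y\ge\frac14$.

The first moment in (10) equals $|e|-8J\zeta\gamma_k$. It is nonnegative for all $k$, so $|8J\zeta|\le|e|$. Where $\gamma_k>0$, (9) then gives

$$S_\perp(k)\le\sqrt{\frac y2}\,\sqrt{\frac{1+\gamma_k}{1-\gamma_k}} .$$

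The bond average of $\omega(S^1_xS^1_{x'}+S^2_xS^2_{x'})$ equals $\rho_0+\int\gamma_kS_\perp\,dk$. By the form of the energy, it is at least $y-|\delta|/(8J)$. Hence

$$\rho_0\ge y-I\sqrt{\frac y2}-\frac{|\delta|}{8J},\qquad I=\int_{\gamma_k>0}\gamma_k\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}\,dk .$$

The published value is $I\approx0.6468$ [8; 17, Table 1]. The function $y-I\sqrt{y/2}$ is increasing for $y\ge\frac14$ and exceeds $1/50$ at $y=\frac14$. This proves (7).

## Appendix C. Zero detuning

Set $J=1$ and $H_\xi=H_*-\xi\sum_xS^1_x$, with $0<\xi\le1$. Its ground state is unique, with energy $E_0$, and has $\langle S^2_x\rangle=\langle S^3_x\rangle=0$.

The limit $\omega$ is a ground state of $H_*$, so (11) gives the upper bound of Theorem 3. By the variational principle, $\phi=\omega(S^1_x)$ is at least the corresponding expectation in any other ground state. Thus $\phi^2\ge1/50$ by (7).

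For $0<\eta<\frac12$, define

$$R^a(x)=\langle S^a_0(H_\xi-E_0+\eta)^{-1}S^a_x\rangle .$$

*Local response.* Choose the basis in which $S^1$ is diagonal and $S^2$ has nonnegative entries. The ground state and the resolvent then have nonnegative entries, and $|S^3|=S^2$ entrywise. Hence $R^3(0)\le R^2(0)$.

The proof of Lemma 1 is unchanged by the field. Second-order perturbation theory and the first-moment bound give, for $k\ne\Gamma$,

$$\hat R^2(k)\le C\min\{p^{-2},(\eta p)^{-1}\}.$$

At $\Gamma$, the identity $[H_\xi,\sum_xS^3_x]=i\xi\sum_xS^2_x$ gives $\hat R^2(\Gamma)\le1/(4\xi)$. This single term does not contribute as $L\to\infty$. Along a subsequence, $\hat R^3$ therefore converges to a positive measure $\hat R$ of total mass at most $C\log(1/\eta)$.

*Monotonicity.* Let $\vartheta$ be the reflection in the line $x_1=\frac12$, and let $f$ be real and supported on the left of it. Expand $e^{-\beta H_\xi}$ in the bonds that cross the cut. Each term is a trace over the left half times the complex conjugate of such a trace, with positive weight.

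Since $S^3$ is imaginary, $-\langle S^3(f)(\tau)\,S^3(f\circ\vartheta)(0)\rangle_\beta$ is a positive-definite function of the imaginary time $\tau$. Integrate it against the periodized $e^{-\eta|\tau|}$ and let $\beta\to\infty$. This gives

$$\sum_{x,y}f_xf_yR^3(x-\vartheta y)\le0 .$$

Take $L\to\infty$, and for a real test function $u$ put

$$R_n=\sum_{x_2,y_2}u_{x_2}u_{y_2}R^3(n,x_2-y_2).$$

The Hankel matrix $(-R_{i+j+1})_{i,j\ge0}$ is positive semidefinite with bounded entries. Hence $R_n=-\int_{-1}^1\lambda^{n-1}dm(\lambda)$ for $n\ge1$, with a positive measure $m$.

A mass of $m$ at $\lambda=1$ would give $\hat R$ a negative mass at $k_1=0$, and is excluded. For $|k_1|<\pi$, the Fourier series of $R_n$ has the density

$$R_0-\int\frac{2(\cos k_1-\lambda)}{1-2\lambda\cos k_1+\lambda^2}\,dm(\lambda).$$

This is nondecreasing in $|k_1|$. Representations of this kind are familiar for Ising models [18].

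On $|k_1|\le\pi/2$, the density is therefore at most twice its mean. Applying the same argument in the second direction, we find that the density of $\hat R$ inside $Q$ is at most $4C\log(1/\eta)$.

*Lower bound.* In finite volume, the first moment of $S^3$ is at most $p^2/2+\xi/4$. We use $1\le2\eta/(E+\eta)+E/\eta$ and let $L\to\infty$ and then $\xi\downarrow0$. Inside $Q$, this gives

$$S(k)\le C\eta\log(1/\eta)+\frac{p^2}{2\eta}$$

for every rational $\eta\in(0,\frac12)$. Choosing $\eta$ near $p/\sqrt{\log(1/p)}$ yields $S(k)\le Cp\sqrt{\log(1/p)}$ for small $k$. The uncertainty relation (12) applies directly to $\omega$ and proves Theorem 3. ∎

## References

1. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).
2. D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner and P. Zoller, Phys. Rev. Lett. **81**, 3108 (1998).
3. J. Gavoret and P. Nozières, Ann. Phys. **28**, 349 (1964).
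4. H. Nishizawa, arXiv:2208.01251.
5. I. Hen, M. Iskin and M. Rigol, arXiv:0911.0890.
6. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
7. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
8. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); Phys. Rev. Lett. **61**, 2582 (1988).
9. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
10. B. S. Shastry, J. Phys. A **25**, L249 (1992).
11. T. Momoi, arXiv:cond-mat/9602138.
12. T. Koma, arXiv:2009.12750 (see Sec. 5.1 for the XY model); arXiv:2105.04970.
13. OpenAI, *Quantum depletion and momentum distribution in the dilute hard-sphere Bose gas*, preprint (2026), github.com/openai/math.
14. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
15. A. Mishra and A. Senthilkumar, arXiv:2612.23527.
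16. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997).
17. J. E. Björnberg and D. Ueltschi, arXiv:2204.12896.
18. M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).
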